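\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cL}{{\cal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sect}[2]{\bigskip\setcounter{section}{#1}\setcounter{thm}{0}{\bf #1. #2}.}

\begin{document}
\title{\bf Orthogonality Measures for Continued Fractions of Types $R_I$ and $R_{II}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail and Masson attached a linear functional to each $R$-fraction, and represented it by an integral under assumptions on the convergence of the fraction and on its limit. We show that a representing measure always exists. It can be placed in any neighborhood of the set where the fraction fails to converge locally uniformly, and outside this neighborhood its Stieltjes transform is the value of the fraction. If the functional is positive at $1$, it also has a nonnegative weight function on the plane. For every sequence of interpolation points we determine exactly which Borel sets carry a complex, or a positive, orthogonality measure for all $R$-fractions with these points. Two examples show that pointwise convergence to a Stieltjes transform does not identify an orthogonality measure.
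\end{abstract}

{\bf Running title}: Measures for $R$-fractions

\medskip
{\em 2020 Mathematics Subject Classification}: Primary 42C05, 40A15; Secondary 30E05, 41A21, 44A60.

{\em Key words and phrases}. $R$-fractions, Favard's theorem, biorthogonal rational functions, rational moment problems, Stieltjes transforms.

\sect{1}{Introduction}
Favard's theorem leads from a three term recurrence relation to an orthogonality relation in two steps. The first is algebraic and produces a linear functional. The second represents the functional by a measure. For $J$-fractions the second step never fails, since by a theorem of Boas \cite{Bo} every functional on the polynomials comes from a complex measure on the real line. Ismail and Masson \cite{IM} carried out the first step for the recurrence relations
\begin{align}
P_n(x)&=(x-c_n)P_{n-1}(x)-\lambda_n(x-a_n)P_{n-2}(x),\tag{1.1}\\
P_n(x)&=(x-c_n)P_{n-1}(x)-\lambda_n(x-a_n)(x-b_n)P_{n-2}(x),\tag{1.2}
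\end{align}
of types $R_I$ and $R_{II}$. For the second step \cite[Theorems 2.3 and 3.3]{IM} they assumed that the continued fraction converges off finitely many cuts and countably many poles, that its limit is a Stieltjes transform with prescribed behavior at infinity, and that the interpolation points $a_n$, $b_n$ avoid the singularities. The purpose of this paper is to remove these assumptions and to find where the measure can be placed.

The algebraic step was completed by Kim and Stanton \cite{KSt} and by Kim and Song \cite{KSo}, and Zhedanov \cite{Zh} derived biorthogonal rational functions from the functional. The later integral representations known to us all restrict the coefficients. The closest is that of Beckermann, Derevyagin and Zhedanov \cite{BDZ}, a contour integral for bounded tridiagonal pencils whose interpolation points are kept away from the spectrum. Positive measures occur in \cite{DZ} and \cite{IR}, for $b_n=\overline{a_n}$ and under positivity conditions. On the side of moment problems, the theorem of Boas was refined in \cite{Po}, \cite{Du} and \cite{dD}, and has an analog for Laurent polynomials \cite{DE}. Schm\"udgen \cite{Sch} found the closed sets on which every functional on a finitely generated algebra has a signed measure. Zagorodnyuk \cite{Za} gave sufficient conditions for a complex Jacobi matrix to have a positive measure on the plane. Our spaces of rational functions are in general not algebras, and their poles may be dense in the plane.

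In Section 2 we express the functional $\cL$ through the convergents. In Section 3 we prove that every $R$-fraction has an orthogonality measure in any neighborhood of the set $K$ where it does not converge locally uniformly. Outside the neighborhood the Stieltjes transform of this measure is the value of the fraction. Examples show that the neighborhood cannot be replaced by $K$, and that locally uniform convergence cannot be replaced by pointwise convergence. They also show that Theorems 2.3 and 3.3 of \cite{IM} need a further hypothesis, which is supplied in Corollary 3.3.

In Section 4 we fix the interpolation points and a set $E$. We prove that all the corresponding $R$-fractions have an orthogonality measure on $E$ if and only if all but finitely many interpolation points, counted with multiplicity, are limit points of $E$. Section 5 answers the same question for positive measures. It also gives a necessary and sufficient condition for an individual $R$-fraction to have a positive measure in a given domain. We do not obtain a criterion for an individual fraction and a set without interior, such as a line which misses infinitely many interpolation points.

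We number the results of \cite{IM} as in its arXiv version. Supports and limit points are taken in the Riemann sphere $\CC$, and discs are spherical discs. Measures are Borel measures on $\C$ of finite total variation unless we say otherwise, and
\[
\widehat\mu(z):=\int\frac{d\mu(t)}{z-t}
\]
is the Stieltjes transform of $\mu$.

\sect{2}{The Functional and the Convergents}
We treat both types together. Let $\pi_n(x)$ be $x-a_n$ in type I and $(x-a_n)(x-b_n)$ in type II. Put $P_{-1}=0$, $P_0=1$, $d_0=1$ and
\[
d_n:=\pi_2\pi_3\cdots\pi_{n+1},\qquad S_n:=P_n/d_n .
\]
As in \cite{IM}, the coefficients are complex numbers subject to
\begin{equation}
\lambda_n\ne0,\qquad P_n\mbox{ and }\pi_{n+1}\mbox{ have no common zero},\qquad n\ge1.\tag{2.1}
\end{equation}
Let $Q_n$ satisfy the same recurrence for $n\ge2$, with $Q_0=0$ and $Q_1=\lambda_1$. Then $r_n:=Q_n/P_n$ is the $n$th convergent of the $R$-fraction
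\[
\cfrac{\lambda_1}{z-c_1-\cfrac{\lambda_2\pi_2(z)}{z-c_2-\cfrac{\lambda_3\pi_3(z)}{z-c_3-\cdots}}}\;.
\]
The number $\lambda_1$ is only a normalization.

The zeros of $\pi_2,\pi_3,\dots$ will be called {\em nodes}. The multiplicity $m(a)\le\infty$ of a node is the number of times it occurs. In type I we count $\infty$ as a node with $m(\infty)=\infty$. At all other points $m=0$. Let $V$ be the space of rational functions whose pole at each $a\in\CC$ has order at most $m(a)$. It has a basis consisting of $1$, the functions $(x-a)^{-j}$ with $1\le j\le m(a)$, and in type I the powers $x^j$, $j\ge1$. We list the basis as $e_0=1,e_1,e_2,\dots$ in such a way that the orders at each node increase. We say that $e_k$ {\em belongs} to its pole, and that $e_0$ belongs to $\infty$.

The Favard theorems \cite[Theorems 2.1 and 3.1]{IM}, in the form established in \cite{KSt} and \cite{KSo}, state that there is a unique linear functional $\cL$ on $V$ such that
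\begin{equation}
\cL[x^kS_n]=0,\qquad 0\le k<n,\tag{2.2}
\end{equation}
and
\begin{equation}
\cL[1]=\lambda_1\ \mbox{ in type I},\qquad \cL[1]=N_0,\quad \cL[xS_1]=N_0-\lambda_1\ \mbox{ in type II}.\tag{2.3}
\end{equation}
Here $N_0$ is an arbitrary number, which we regard as part of the data.

\medskip
{\bf Definition}. A measure $\mu$ is an {\em orthogonality measure} if every $f\in V$ is $|\mu|$-integrable and $\cL[f]=\int f\,d\mu$.

\medskip
Such a measure has no mass at a node. The biorthogonality relations of \cite{Zh} involve only functions in $V$, so they hold with respect to it.

The recurrence gives
\begin{equation}
Q_{n+1}P_n-Q_nP_{n+1}=\lambda_1\cdots\lambda_{n+1}\,d_n .\tag{2.4}
\end{equation}
We have $\deg P_n\le n$ and $\deg Q_n<n$. In type I the $P_n$ are monic of degree $n$. In type II, (2.4) shows that $\deg P_n=n$ for at least one of any two consecutive indices. Consecutive $P_n$ have no common zero. Indeed, by the recurrence and (2.1), a common zero of $P_n$ and $P_{n+1}$ would be a zero of $P_{n-1}$, and finally of $P_0$.

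The next theorem is the familiar link with multipoint Pad\'e approximation, see \cite{DZ}. We include a proof because $P_n$ may vanish at earlier nodes.

\begin{thm}
Let $a$ be a finite node and let $m_n$ be the order of $d_n$ at $a$. If $P_n(a)\ne0$ then
\[
r_n(z)=-\sum_{j=1}^{m_n}\cL[(x-a)^{-j}]\,(z-a)^{j-1}+O((z-a)^{m_n}),\qquad z\to a.
\]
In type I we also have $r_n(z)=\sum_{j=0}^{n-1}\cL[x^j]z^{-j-1}+O(z^{-n-1})$ as $z\to\infty$.
\end{thm}
{\bf Proof}. For $N\ge n$ the polynomial $Q_NP_n-Q_nP_N$ is divisible by $d_n$. This holds for $N=n,n+1$, and then for all $N$ by the recurrence. Since $P_N(a)\ne0$ for infinitely many $N$, there is a formal power series $G_a$ in $z-a$ such that
\begin{equation}
P_nG_a-Q_n=O((z-a)^{m_n}),\qquad n\ge0.\tag{2.5}
\end{equation}
Its coefficients of order less than $m(a)$ are those of $r_N$, for large $N$ with $P_N(a)\neq 0$. In type I, (2.4) gives $r_{n+1}-r_n=O(z^{-n-1})$. Hence there is a formal series $G_\infty=\lambda_1/z+\cdots$ with $G_\infty-r_n=O(z^{-n-1})$ for all $n$. In type II put $G_\infty=N_0/z$. Define
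\[
\cL'[f]:=-\sum_a\Res_a(G_af),\qquad f\in V,
\]
where $a$ runs over the finite nodes and $\infty$. The theorem will follow once we know that $\cL'=\cL$.

Let $f=x^kS_n$ with $k\le n$. By (2.5), $G_af$ and $z^kQ_n/d_n$ have the same residue at each finite node. So $\cL'[f]$ is the coefficient of $z^{-1}$ in the expansion at infinity of
\[
z^k(P_nG_\infty-Q_n)/d_n .
\]
In both types this expression is $O(z^{k-n-1})$, which gives (2.2). The case $k=n=0$, and in type II the case $k=n=1$, give (2.3). By uniqueness $\cL'=\cL$.

\medskip
{\bf Remark}. The second condition in (2.1) is necessary for the existence of $\cL$. Suppose that it first fails at the index $n$, with $P_n(a)=\pi_{n+1}(a)=0$, and that (2.2) holds. Put $f=1$ in type I and $f=xS_1-1$ in type II. If $n=1$ then $f$ is a constant multiple of $S_1$. If $n\ge2$ then $P=P_n/(x-a)$ and $P_{n-1}$ are coprime, and the larger of their degrees is $n-1$. So $fd_{n-1}$, whose degree is at most $2n-3$, equals $uP+vP_{n-1}$ with $u,v$ of degree at most $n-2$. By (2.2), $\cL$ annihilates $uP/d_{n-1}$ and $vP_{n-1}/d_{n-1}$. In either case $\cL[f]=0$, which contradicts (2.3).

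\medskip
For the converse parts of later theorems we need to know that the moments of $R$-fractions are almost unrestricted.

\begin{lem}
Fix the type and the sequence of nodes. Given numbers $s_k\in\C$ and $\epsilon_k>0$, there is an $R$-fraction with these nodes such that $|\cL[e_k]-s_k|<\epsilon_k$ for all $k\ge0$.
\end{lem}
{\bf Proof}. In type II take $N_0=s_0$. We choose the pairs $(\lambda_n,c_n)$ successively, keeping $P_n$ different from zero at all finite nodes. At step $n$ put $\ell(z)=(z-c_n)/\lambda_n$ and $y=P_n/\lambda_n=\ell P_{n-1}-\pi_nP_{n-2}$. By (2.4),
\[
r_n=r_{n-1}+\frac{\lambda_1\cdots\lambda_{n-1}\,d_{n-1}}{P_{n-1}\,y}.
\]
Write $a=a_{n+1}$ and $b=b_{n+1}$. Theorem 2.1 determines two moments from $r_n$ which it does not determine from $r_{n-1}$. The last formula shows that they form an invertible affine function of the pair
\[
\big(1/y(a),\,1/\ell'\big),\qquad \big(1/y(a),\,1/y(b)\big),\qquad\mbox{or}\qquad\big(1/y(a),\,(1/y)'(a)\big),
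\]
in type I, in type II with $a\ne b$, and in type II with $a=b$, respectively. As $P_{n-1}$ vanishes at no node, the corresponding pair $(y(a),\ell')$, $(y(a),y(b))$ or $(y(a),y'(a))$ is an invertible affine function of the two coefficients of $\ell$. Thus the two new moments depend on $\ell$ through a homeomorphism between dense open subsets of $\C^2$. The requirements that $\ell'\ne0$ and that $y$ vanish at no node exclude only countably many complex lines. So the new moments can be put as close as we wish to any given values, and later steps do not change them.

\sect{3}{Measures Near the Set of Divergence}
Let $K$ be the set of points of $\CC$ which have no neighborhood where the $r_n$ are eventually holomorphic and converge uniformly. Let $R(z)$ be the limit off $K$. In type II we also put $\infty$ in $K$ if $N_0\ne\lim_{z\to\infty}zR(z)$. The normalization used in \cite[Theorem 3.3]{IM} makes these two numbers equal. The set $K$ is compact, and it may be all of $\CC$.

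\begin{thm}
Let an $R$-fraction of either type be given, and let $U$ be an open set containing $K$. Then there is an orthogonality measure $\mu$ with support in $U$ such that
\[
R(z)=\int\frac{d\mu(t)}{z-t},\qquad z\in\CC\setminus U.
\]
It can be taken of the form $w(t)\,dt$ on countably many circular arcs.
\end{thm}

Let $F$ be holomorphic in an open set $\Omega\subset\CC$. We say that $F$ {\em interpolates} $\cL$ on $\Omega$ if the following two conditions hold.
\begin{itemize}
\item At each finite node $a\in\Omega$ the coefficient of $(z-a)^{j-1}$ in $F$ is $-\cL[(x-a)^{-j}]$, for $1\le j\le m(a)$.
\item If $\infty\in\Omega$ then $F(\infty)=0$ and the coefficient of $z^{-j-1}$ in $F$ is $\cL[x^j]$, for $0\le j\le m(\infty)$.
\end{itemize}
Suppose that $\Omega$ misses the support of $\mu$. Expanding $1/(z-t)$, we see that $\widehat\mu$ interpolates $\cL$ on $\Omega$ exactly when $\int e_k\,d\mu=\cL[e_k]$ for all $e_k$ belonging to points of $\Omega$.

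\medskip
{\bf Proof of Theorem 3.1}. At a finite node $a\notin K$ the Taylor coefficients of $r_n$ tend to those of $R$, and $P_n(a)\ne0$ infinitely often. So Theorem 2.1 gives the interpolation conditions at $a$. In type I it also gives those at $\infty$, if $\infty\notin K$. In type II we have $r_n(\infty)=0$ infinitely often, and the remaining condition at $\infty$ is part of the definition of $K$. Thus $R$ interpolates $\cL$ on $\CC\setminus K$, and it remains to apply the next theorem.

\begin{thm}
Let $U\subset\CC$ be open. There is an orthogonality measure with support in $U$ if and only if some function $F$ interpolates $\cL$ on an open set $\Omega\supset\CC\setminus U$. In that case there is one, of the form $w(t)\,dt$ on countably many circular arcs, for which $\widehat\mu=F$ on $\CC\setminus U$.
\end{thm}
{\bf Proof}. For the necessity take $F=\widehat\mu$. For the sufficiency, cover $\CC\setminus U$ by finitely many open discs whose closures lie in $\Omega$. There are only countably many nodes, so we can choose the radii so that the boundary circles are in general position and pass neither through a node nor through $\infty$. Let $Y$ be the union of the closed discs and let $W=\CC\setminus Y$. Then $\overline W\subset U$. Put $d\mu_0=-F(t)\,dt/2\pi i$ on $\partial Y$, oriented with $Y$ on its left. By Cauchy's formula $\widehat\mu_0=F$ in the interior of $Y$. Hence $\int e_k\,d\mu_0=\cL[e_k]$ whenever $e_k$ belongs to a point of $Y$. For these $k$ put $\nu_k=0$.

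We correct the other moments one at a time. Let $e_k$ belong to $a\in W$ and suppose that $\nu_l$ is known for $l<k$. Put
\[
s=\cL[e_k]-\int e_k\,d\Big(\mu_0+\sum_{l<k}\nu_l\Big)
\]
and
\[
d\nu_k=\begin{cases}
s\,(t-a)^{j-1}\,dt/2\pi i\ \mbox{ on }|t-a|=\rho,&\mbox{if }e_k=(x-a)^{-j},\\
s\,t^{-j-1}\,dt/2\pi i\ \mbox{ on }|t|=1/\rho,&\mbox{if }e_k=x^j,
\end{cases}
\]
with the circle traversed counterclockwise. Let $\Delta$ be the closed disc around $a$ bounded by this circle. We take $\rho$ so that the circle meets no node, and so small that $\Delta$ lies in $W$ and contains no pole of $e_0,\dots,e_{k-1}$ other than $a$. By Cauchy's theorem,
\begin{equation}
\int e_k\,d\nu_k=s,\qquad \int e_l\,d\nu_k=0\quad(l<k),\qquad \widehat\nu_k=0\ \mbox{ off }\Delta.\tag{3.1}
\end{equation}
The total variation of $\nu_k$ is $|s|\rho^j$, while $e_l=O(\rho^{1-j})$ on the circle for $l<k$. So we can also arrange that
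\begin{equation}
\int|e_l|\,d|\nu_k|\le2^{-k},\qquad l<k.\tag{3.2}
\end{equation}

Let $\mu=\mu_0+\sum_k\nu_k$. Each $e_l$ is bounded on each of our contours. Hence (3.2) shows that the series converges in total variation and that every $e_l$ is $|\mu|$-integrable. The support of $\mu$ lies in $\overline W$. By (3.1), $\widehat\mu=F$ in the interior of $Y$, so the moments belonging to points of $Y$ are correct. The other moments are correct by (3.1) and the choice of $s$. This completes the proof.

\medskip
The following is a corrected form of the representation theorems of \cite{IM}.

\begin{cor}
Let $\alpha$ be a measure whose support contains no node, and in type II let $\int d\alpha=N_0$. Assume that $r_n\to\widehat\alpha$ at each simple node, and uniformly in a neighborhood of each multiple node, including $\infty$ in type I. Then $\alpha$ is an orthogonality measure.
\end{cor}
{\bf Proof}. By Theorem 2.1, $\widehat\alpha$ satisfies the interpolation conditions at every node, since at a simple node only its value is involved. Thus $\int e_k\,d\alpha=\cL[e_k]$ for all $k$.

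\medskip
In particular pointwise convergence is enough in type II when the nodes are distinct. At a multiple node it is not, as we now show for both types.

\bigskip
{\bf Example 3.1: A $T$-Fraction with a Rational Limit}.
The recurrence $X_n=(z+n)X_{n-1}-nzX_{n-2}$ has the solutions $z^n$ and $X_n=\sum_{k=0}^nk!\,z^{n-k}$. So the convergents of the Euler fraction
\[
\cfrac{1}{z+1-\cfrac{2z}{z+2-\cfrac{3z}{z+3-\cdots}}}
\]
are $\tau_n=1-z^n/X_n$. We have $X_n/n!=\sum_j z^j(n-j)!/n!$, where the $j$th term is bounded by $|z|^j/j!$ and tends to zero if $j\ge1$. Hence $\tau_n\to1$ locally uniformly in $\C$.

Now take the fraction of type I with all $a_n=0$ and
\[
\lambda_1=1,\quad\lambda_2=-2,\quad\lambda_3=-1,\quad\lambda_n=n-2\ \ (n\ge4),
\]
\[
c_1=-1,\quad c_2=-2,\quad c_n=2-n\ \ (n\ge3).
\]
Condition (2.1) holds because no $c_n$ is zero. We find
\[
r_n(z)=\frac{z+2+z\tau_{n-2}}{(z+1)(z+2+z\tau_{n-2})+2z}\ \longrightarrow\ R(z)=\frac{z+1}{z^2+3z+1}=\frac1z-\frac2{z^2}+\cdots,
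\]
locally uniformly in $\C$ away from the poles $t_\pm=(-3\pm\sqrt5)/2$. Here $R=\widehat\alpha$, where $\alpha$ is a probability measure on $\{t_+,t_-\}$. All the hypotheses of \cite[Theorem 2.3]{IM} hold. Yet $\int t\,d\alpha=-2$, whereas Theorem 2.1 applied to $r_2$ gives $\cL[x]=-3$. So $\alpha$ is not an orthogonality measure, and $K=\{t_+,t_-,\infty\}$.

No orthogonality measure is carried by $K$. Its Stieltjes transform would have the same Taylor series as $R$ at the node $0$, so the measure would be $\alpha$. Thus $U$ cannot be replaced by $K$ in Theorem 3.1.

\bigskip
{\bf Example 3.2: A Double Node}.
Take the fraction of type II with $\lambda_1=1$, $\lambda_n=1/4$ for $n\ge2$, and
\[
c_1=0,\quad c_2=7/2,\quad a_2=b_2=4,\qquad c_n=-1,\quad a_n=b_n=1\ \ (n\ge3).
\]
Condition (2.1) holds, since $P_1(4)=4$, $P_2(1)=-19/4$ and $P_n(1)=2P_{n-1}(1)$ for $n\ge3$. Let $s=\sqrt z$ with $\re s>0$. The tail beginning with $1/(z-c_3)$ has constant coefficients, with characteristic roots $(s\pm1)^2/2$, so it converges to $2/(s+1)^2$; compare \cite[Example 3.1]{IM}. The preceding tail converges to $2/[(s-2)(s+4)]$, which has a pole at the node $z=4$. For $z\ne4$ the whole fraction converges to
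\[
F(z)=\frac{2(s+4)}{s^3+6s^2+4s+8}.
\]
At $z=4$ it terminates, with the value $1/4=F(4)$. So it converges to $F$ at every point of $\C\setminus(-\infty,0]$.

The cubic has no zero with $\re s\ge0$, and $F=2/z+O(|z|^{-3/2})$. Hence $F=\widehat\alpha$, where $\alpha$ has mass $2$ and density
\[
\alpha'(-y^2)=\frac{4y(y^2+4)}{\pi\,[(8-6y^2)^2+y^2(4-y^2)^2]},\qquad y>0.
\]
The numerical fraction \cite[(3.13)]{IM} also converges to $2$, so the hypotheses of \cite[Theorem 3.3]{IM} hold. However $F'(4)=-1/24$, and
\[
\int S_1\,d\alpha=\int\frac{t\,d\alpha(t)}{(t-4)^2}=-F(4)-4F'(4)=-\frac1{12}\ne0.
\]

\sect{4}{Measures on a Prescribed Set}
In this section and in Theorem 5.1 the type and the sequence of nodes are fixed, and $E\subset\C$ is a Borel set containing no node. We denote by $\sigma$ any finite positive measure on $E$ which gives positive mass to every nonempty relatively open subset. Point masses on a countable dense subset always provide such a measure. On a line or in the plane one can use length or area with a decaying factor.

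\begin{thm}
The following are equivalent.
\begin{itemize}
\item[(a)] Every $R$-fraction with the given nodes has an orthogonality measure concentrated on $E$.
\item[(b)] The sum of $m(a)$ over the points $a\in\CC$ which are not limit points of $E$ is finite.
\end{itemize}
When they hold, the measure can be taken of the form $w\,d\sigma$.
\end{thm}
{\bf Proof}. If (b) fails then $B_k=\sup_E|e_k|$ is finite for infinitely many $k$. By Lemma 2.2 there is an $R$-fraction with $|\cL[e_k]|>kB_k$ for all these $k$. It has no orthogonality measure of finite total variation on $E$.

Assume (b). Then $E$ is infinite. We apply the lemma below on $E\times\{1,i,-1,-i\}$, with $\sigma$ on each of the four copies of $E$, to the functions
\[
(t,\zeta)\mapsto\re\zeta e_k(t),\qquad (t,\zeta)\mapsto\im\zeta e_k(t),\qquad k\ge0.
\]
Their real linear combinations are the functions $\re\zeta f(t)$ with $f\in V$. If one of these is nowhere positive, then $f=0$ on $E$, and so $f=0$. This gives (i). If $\re\zeta f\le C\omega_k$, then $|f|\le C'(|e_0|+\dots+|e_k|)$ on $E$. At each limit point of $E$ the pole of $f$ then has order at most the largest order there among $e_0,\dots,e_k$. By (b), only finitely many basis functions belong to the other points. This gives (ii). The lemma provides a weight $w(t,\zeta)\ge0$ whose moments are $\re\cL[e_k]$ and $\im\cL[e_k]$. Then $\sum_\zeta\zeta\,w(t,\zeta)\,d\sigma(t)$ is an orthogonality measure.

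\medskip
The lemma is a one-sided variant of Eidelheit's theorem on infinite systems of linear equations \cite{Ei}. A two-sided version of condition (ii) appears in \cite{Sch}.

\begin{lem}
Let $\sigma$ be a finite positive measure on a metric space $X$, inner regular with respect to compact sets and positive on nonempty open sets. Let $u_1,u_2,\dots$ be a finite or infinite sequence of continuous real functions on $X$, and put $\omega_k=1+|u_1|+\dots+|u_k|$. Assume the following.
\begin{itemize}
\item[(i)] Every nontrivial real linear combination of the $u_j$ is positive somewhere.
\item[(ii)] For each $k\ge0$ there is a finite $N(k)$ such that a combination $\sum x_ju_j$ which is bounded above by a multiple of $\omega_k$ has $x_j=0$ for $j>N(k)$.
\end{itemize}
Then for any real numbers $s_j$ there is $w\ge0$ such that $w$ and all $u_jw$ are $\sigma$-integrable and $\int u_jw\,d\sigma=s_j$ for all $j$. If $N(0)=0$, then $\int w\,d\sigma$ can be given any positive value.
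\end{lem}
{\bf Proof}. By a test weight we mean a bounded Borel function $g\ge0$ which vanishes outside a compact set. Let $C=C(n,k,\epsilon)\subset\R^n$ be the set of vectors $(\int u_jg\,d\sigma)_{j\le n}$, where $g$ is a test weight with $\int\omega_kg\,d\sigma\le\epsilon$. This set is convex. Taking $g$ concentrated near a point, we get
\[
\sup_{y\in C}x\cdot y\ \ge\ \epsilon\,\sup_X\frac{x_1u_1+\dots+x_nu_n}{\omega_k}.
\]
For $x\ne0$ the right side is positive by (i). By (ii) it is infinite if $n>N(k)$ and $x_n\ne0$. If a point $y_0$ lies outside a convex set in $\R^n$, then some $x\ne0$ satisfies $x\cdot y_0\ge x\cdot y$ throughout the set. It follows that $C$ contains every vector $(0,\dots,0,s)$ when $n>N(k)$. It follows in the same way that $\bigcup_\epsilon C(n,k,\epsilon)=\R^n$ for every $n$.

Let $n_0=N(0)$. By the second fact there is a test weight $g_{n_0}$ which solves the first $n_0$ equations; if $n_0=0$ we take $g_0=0$. For $n>n_0$ let $k(n)$ be the largest $k<n$ with $N(k)<n$. Then $k(n)\to\infty$ as $n\to\infty$. By the first fact we can choose test weights $g_n$ successively, so that $g_{n_0}+\dots+g_n$ solves the first $n$ equations and
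\[
\int\omega_{k(n)}\,g_n\,d\sigma\le\epsilon2^{-n}.
\]
Then $w=\sum g_n$ has the required properties.

If $N(0)=0$, this $w$ has mass at most $\epsilon$. Take a test weight $g$ of positive mass, solve the problem with the data $-\int u_jg\,d\sigma$, and add $g$ to the solution. The result is a weight of positive mass whose moments all vanish. Adding a multiple of it to $w$ gives any mass greater than $\epsilon$, and $\epsilon$ was arbitrary.

\bigskip
{\bf Example 4.1: The Real Line}.
Let $E$ be $\R$ with the nodes removed. If all but finitely many of the $a_n$ and $b_n$ are real, then every $R$-fraction with these nodes has a weight function $w\in L^1(\R)$. The nodes may be dense and may be repeated in any way. If infinitely many of the $a_n$, $b_n$ are not real, then some $R$-fraction with these nodes has no orthogonality measure on $\R$.

\sect{5}{Positive Measures}
An $R$-fraction with a positive orthogonality measure must have $\cL[1]>0$. This is only a matter of normalization, by (2.3).

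\begin{thm}
The following are equivalent.
\begin{itemize}
\item[(a)] Every $R$-fraction with the given nodes and with $\cL[1]>0$ has a positive orthogonality measure concentrated on $E$.
\item[(b)] No nonconstant function in $V$ has its real part bounded above on $E$.
\end{itemize}
When they hold, the measure can be taken of the form $w\,d\sigma$ with $w\ge0$.
\end{thm}
{\bf Proof}. If (b) fails, there is a nonconstant $f\in V$ with $\re f\le0$ on $E$. By Lemma 2.2 there is an $R$-fraction for which $\cL[1]$ and $\cL[f]$ are both close to $1$. After rescaling $\lambda_1$ and $N_0$ we have $\cL[1]=1$ and $\re\cL[f]>0$. So (a) fails.

Assume (b). We apply Lemma 4.2 on $E$ to $\re e_k$ and $\im e_k$, $k\ge1$. The nontrivial combinations are the functions $\re f$, where $f$ is a nonzero element of the span of $e_1,e_2,\dots$. Thus (b) gives (i), and it gives (ii) for $k=0$ with $N(0)=0$.

To verify (ii) in general, let $\re f\le C\omega_k$ on $E$. At a node $a$ use the variable $v=1/(t-a)$, or $v=t$ if $a=\infty$. Let the polynomial $g(v)$ be the principal part of $f$ at $a$. Let $k_a$ be the highest order of a pole at $a$ among the functions which make up $\omega_k$, with $k_a=0$ if there is none. Then
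\[
\re g(v)\le C'|v|^{k_a},\qquad t\in E,\quad|v|\ge1.
\]
If $k_a=0$ then $g=0$ by (b). Only finitely many nodes have $k_a>0$, and at each of them the degree of $g$ has a bound independent of $f$. This is clear if $m(a)$ is finite. If $m(a)=\infty$ then all polynomials in $v$ lie in $V$, and the bound follows from (b) and the lemma below. So (ii) holds. Lemma 4.2 now gives a weight with the moments $\cL[e_k]$, $k\ge1$, and with mass $\cL[1]$.

\begin{lem}
Let $X\subset\C$ and let $k\ge0$ be an integer. Suppose that there are polynomials $g$ of arbitrarily large degree such that $\re g(v)\le C_g|v|^k$ for $v\in X$, $|v|\ge1$. Then some nonconstant polynomial has its real part bounded above on $X$.
\end{lem}
{\bf Proof}. Let ${\cal P}$ be the set of all such $g$ of degree greater than $k$. A $\theta$-sequence is a sequence in $X$ with $v\to\infty$ and $v/|v|\to e^{i\theta}$. For $g\in{\cal P}$ let $T(g)$ be the set of $\theta$, modulo $2\pi$, such that $\re g=O(|v|^k)$ along some $\theta$-sequence. If $\theta\notin T(g)$, then $\re g/|v|^k\to-\infty$ along every $\theta$-sequence. If $\theta\in T(g)$ and $g=Bv^d+\cdots$, then $\re(Be^{id\theta})=0$. Hence $T(g)$ is finite, and
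\[
A(g,\theta):=\re(i\,d\,Be^{id\theta})\ne0,\qquad\theta\in T(g).
\]

If $g,h\in{\cal P}$ have different degrees, then $g+h\in{\cal P}$. Along any sequence on which $\re(g+h)=O(|v|^k)$, both $\re g$ and $\re h$ are $O(|v|^k)$, because each is bounded above by a multiple of $|v|^k$. In particular $T(g+h)\subset T(g)\cap T(h)$. Choose $g_0\in{\cal P}$ for which $T=T(g_0)$ has the fewest elements. Adding to $g_0$ elements of ${\cal P}$ of higher degree, we obtain elements $g$ of arbitrarily large degree with $T(g)=T$. Since $T$ is finite, we can pick two of them, $g$ of degree $d$ and $h$ of degree $D>d+k$, such that $A(g,\theta)$ and $A(h,\theta)$ have the same sign for each $\theta\in T$. By minimality $T(g+h)=T$.

Near infinity write $h=B\xi^D$, where $\xi=v+O(1)$ is holomorphic, and expand $g=\sum_{l\le d}B_l\xi^l$. Let $p$ be the polynomial part, in the variable $v$, of $\sum_{k<l\le d}B_l\xi^l$. It has degree $d$, and $p-g=O(|v|^k)$. We claim that $\re p$ is bounded above on $X$. It is enough to show this along each $\theta$-sequence. If $\theta\notin T$, then $\re p\to-\infty$.

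Let $\theta\in T$. Along a $\theta$-sequence write $\xi=\rho e^{i(\theta+\delta)}$, with $\rho\sim|v|$ and $\delta\to0$. Then
\begin{align}
\re h&=(1+o(1))\,A(h,\theta)\,\delta\rho^D,\tag{5.1}\\
\re p&=\phi(\rho)+(1+o(1))\,A(g,\theta)\,\delta\rho^d+O(1),\tag{5.2}
\end{align}
where $\phi(\rho)=\sum_{k<l\le d}\re(B_le^{il\theta})\rho^l$. Since $\theta\in T(g+h)$, there is one $\theta$-sequence along which both $\re h$ and $\re p$ are $O(\rho^k)$. Along it (5.1) gives $\delta\rho^d=O(\rho^{k+d-D})=O(1)$, so (5.2) gives $\phi(\rho)=O(\rho^k)$. Therefore $\phi$ vanishes identically.

Along an arbitrary $\theta$-sequence, (5.1) and $\re h\le C\rho^k$ show that $A(h,\theta)\delta\rho^d$ is bounded above. So is $A(g,\theta)\delta\rho^d$, since the signs agree. By (5.2) the claim follows.

\begin{cor}
Every $R$-fraction with $\cL[1]>0$ has a nonnegative weight function with respect to area. The weight can be taken to vanish outside any given open subset of $\CC$ which contains the nodes.
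\end{cor}
{\bf Proof}. Let $E$ be the open set with the nodes and $\infty$ removed. The real part of a rational function is unbounded above on any dense subset of a neighborhood of a pole, so (b) holds.

\medskip
We now turn to an individual fraction. The next theorem says that the nodes inside a domain are no obstacle to positivity there.

\begin{thm}
Let $U\subset\CC$ be open and connected, and let $\cL[1]>0$. There is a positive orthogonality measure with support in $U$ if and only if there is a compact set $Y\subset U$ such that
\begin{equation}
\re\cL[f]\ge0\quad\mbox{whenever $f\in V$ has no pole on $Y$ and $\re f\ge0$ on $Y$}.\tag{5.3}
\end{equation}
\end{thm}
{\bf Proof}. For the necessity let $Y$ be the support. For the sufficiency we may assume $U\ne\CC$, by Corollary 5.3. The real parts of the functions in $V$ without poles on $Y$ form a subspace of the real continuous functions on $Y$, and it contains the constants. By (5.3), $\re f\mapsto\re\cL[f]$ is a well defined positive functional on this subspace. The extension theorem of M. Riesz gives a positive measure $\mu_0$ on $Y\subset\CC$ such that $\int f\,d\mu_0=\cL[f]$ for all $f\in V$ without poles on $Y$.

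Choose a connected finite union $W$ of open discs with $Y\subset W$ and $\overline W\subset U$, whose boundary contains neither a node nor $\infty$. Let $\eta_t$ be the harmonic measure of $W$ at $t$, and put
\[
\beta=\int\eta_t\,d\mu_0(t),\qquad Hf(t)=\int f\,d\eta_t .
\]
For $f\in V$ the function $Hf$ is bounded and harmonic in $W$. The Harnack distance of $W$ is finite and continuous \cite[\S1.3]{Ra}, and $\mu_0\ne0$. Hence there is a continuous function $h\ge1$ on $W$ such that $\eta_t\le h(t)\beta$ for all $t\in W$.

We apply Lemma 4.2 on $W$, with the nodes and $\infty$ removed and with spherical area as $\sigma$. The functions are the real and imaginary parts of $(e_k-He_k)/h$, for those $e_k$ which have a pole in $W$. A nontrivial combination has the form $\re(f-Hf)/h$, where $f$ has a pole in $W$. Near such a pole $h$ and $Hf$ are bounded, while in some sector $\re f$ grows with the full order of the pole. So (i) and (ii) hold, with $N(0)=0$. Dividing the resulting weight by $h$, we obtain a positive measure $\nu$ with
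\[
\int h\,d\nu=1,\qquad\int(e_k-He_k)\,d\nu=\cL[e_k]-\int e_k\,d\beta
\]
for these $k$. Then $\nu^*:=\int\eta_t\,d\nu(t)\le\beta$, so $\mu:=\nu+\beta-\nu^*$ is a positive measure with support in $\overline W$. Every $f\in V$ is $\mu$-integrable, and
\[
\int f\,d\mu=\int(f-Hf)\,d\nu+\int f\,d\beta .
\]
If $f=e_k$ has a pole in $W$, the right side is $\cL[e_k]$ by the choice of $\nu$. Any other $f=e_k$ is holomorphic near $\overline W$. Then $Hf=f$, and the right side is $\int f\,d\mu_0=\cL[f]$. The proof is complete.

\bigskip
{\bf Example 5.1: Distinct Nodes}.
Consider type II with $a_2,b_2,a_3,b_3,\dots$ all different. The sets $\{t:\re[c/(t-a)]>1\}$, $c\ne0$, are the open Euclidean discs having $a$ on their boundary. So condition (b) of Theorem 5.1 says that $E$ meets every open Euclidean disc whose boundary passes through a node.

If the nodes, the coefficients and $N_0>0$ are real, then the real line is already enough. Indeed the moments are real, by Theorem 2.1. Each $e_k=1/(x-a)$ is unbounded in both directions near its own pole, where the other basis functions are bounded. So Lemma 4.2 applies to $u_k=e_k$ with $N(k)=k$, and gives a nonnegative weight function on $\R$. In contrast with Favard's theorem, no condition is imposed on the signs of the $\lambda_n$.

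\bigskip
{\bf Example 5.2: The Role of Connectedness}.
Return to Example 3.1. The functions in $V$ without poles on $K=\{t_+,t_-,\infty\}$ are the polynomials in $1/x$, and on these $\cL$ agrees with the positive measure $\alpha$. Thus (5.3) holds with $Y=K$, and every connected neighborhood of $K$ carries a positive orthogonality measure.

Let $U$ consist instead of three small discs around the points of $K$. By Theorem 3.1 it carries a complex orthogonality measure, but it carries no positive one. For such a measure $\mu$ we would have $\widehat\mu=R$ outside $U$, by interpolation at $0$. Integrating around the two bounded discs shows that together they have mass $1=\cL[1]$. The third disc would then have no mass, so $\widehat\mu=R$ near $\infty$ and $\int t\,d\mu=-2\ne\cL[x]$. Connectedness therefore cannot be omitted from Theorem 5.4.

\end{document}
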